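\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\s}{\sigma}
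\newcommand{\oexp}{o_{\exp}}
\newcommand{\xc}{x_n^{\mathrm c}}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\Var}{Var}

\newcounter{pfstep}
\renewcommand{\thepfstep}{S\arabic{pfstep}}
\newcommand{\pstep}[2]{\par\smallskip\refstepcounter{pfstep}\label{#1}%
  \noindent\textbf{(\thepfstep) #2.}\ }
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations for Gaussian subordination]
{Large deviations and sharp maximal inequalities\\
for Gaussian subordination with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(G_k)$ be a stationary Gaussian sequence whose spectral density
behaves like $|\lambda|^{\alpha-1}$ at the origin, with $0<\alpha<1$.
Let $\varphi$ have Hermite rank $d>1/\alpha$, so that the
Breuer--Major theorem applies to $S_n=\sum_{k\le n}\varphi(G_k)$.
We find the exact logarithmic asymptotics of
$\mathbb P(|S_n|\ge x_n)$ for all $\sqrt n\ll x_n\ll n$.
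The function $\varphi$ need not be smooth; it only has to satisfy a
growth bound whose exponent is optimal. The tail is Gaussian up to an
explicit power of $n$ and stretched exponential beyond it, with a
first-order transition when $d\ge3$. A second transition, at
$d\alpha=2$, separates a regime governed by a small displacement of the
whole sample from one governed by a localized droplet. The rate
constants solve fractional Sobolev variational problems.

The proof reveals the Gaussian sequence along the levels of its spectral
density. It couples $S_n$, with superexponential accuracy, to the sum of
a normal variable and an independent functional of the slow modes.

As applications, we determine the order of the $L^p$ norm of the maximal
partial sum, uniformly for $2\le p\le n^\alpha$, and the exact range in
which the Breuer--Major--Donsker principle holds at the level of moderate
deviations.
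\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The subject of this paper is the tail of
$S_n=\sum_{k=1}^n\varphi(G_k)$, where $(G_k)$ is a stationary Gaussian
sequence with long memory. If $\varphi$ has Hermite rank $d$ and the
covariance belongs to $\ell^d$, then $S_n/\sqrt n$ is asymptotically
normal, by the theorem of Breuer and Major \cite{BM83}. The functional
version, called the Breuer--Major--Donsker (BMD) principle, was developed
by Nourdin and Nualart \cite{NN20} and by Mansanarez, Poly, and Zheng
\cite{MPZ26}. Milesis and Zheng \cite{MZ26} recently obtained it under
finite variance alone, from a maximal inequality of order $\sqrt n$.
At the scale $\sqrt n$, then, $S_n$ behaves like a random walk.
We determine how far into the tail this remains true and what takes over
afterwards. The answer is a single formula, with exact constants, valid
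at every scale between the central limit theorem and the law of large
numbers.

We write $\cZ$ for a standard normal variable, $H_q$ for the monic
Hermite polynomials, and $S_n^*=\max_{k\le n}|S_k|$. The relation
$x_n\ll y_n$ means $x_n/y_n\to0$, and $x_n\sim y_n$ means
$x_n/y_n\to1$. Positive constants $c,C$ may change between occurrences.
They may depend on $\varphi$ and on the law of $(G_k)$, but never on $n$.

\subsection{Large deviations for Gaussian subordination}

For bounded, centered i.i.d.\ summands of variance $\s^2$, one has
$\log\PP(S_n\ge x_n)\sim-x_n^2/(2\s^2n)$ whenever
$\sqrt n\ll x_n\ll n$; see \cite[Section~3.7]{DZ98}. Nagaev
\cite{Nag69} showed that for summands with stretched exponential tails
this breaks down at a power of $n$, beyond which one large summand
carries part of the deviation.

For Gaussian sequences with a continuous spectral density, large
deviations at the scale $n$ go back to Donsker and Varadhan \cite{DV85}.
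Quadratic functionals can be diagonalized and are treated in
\cite{BGR97,BrD97}. With long memory, a macroscopic shift of the field
has a subextensive cost, and Bolthausen and Deuschel \cite{BD93}
described the resulting macroscopic deviations of the lattice free field.
At intermediate scales, the closest results are those of Djellout,
Guillin, and Wu \cite{DGW06}, for smooth functionals of at most quadratic
growth, and of Schulte and Th\"ale \cite{ST16}, for elements of a fixed
Wiener chaos. Both give a Gaussian rate in a restricted range of scales.
In the physics literature, localized and delocalized optimal paths have
been predicted for polynomial observables of Gaussian processes
\cite{Mee19,VM25}. To our knowledge, neither the exact extent of the
Gaussian range nor the rate beyond it was known for general $\varphi$.

\medskip
\noi
$\bullet$ {\bf The framework.}
Let $(G_k)_{k\in\Z}$ be a centered stationary Gaussian sequence with unit
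variance and covariance
\[
 \rho(k)=\int_{-\pi}^{\pi}e^{ik\ld}g(\ld)\,\frac{d\ld}{2\pi}.
\]
We make two assumptions.

\smallskip
{\bf (H.1)} There are $\al\in(0,1)$ and $c_g>0$ such that
$g(\ld)\sim c_g|\ld|^{\al-1}$ as $\ld\to0$, and $|\ld|^{1-\al}g(\ld)$ is
bounded on $[-\pi,\pi]$.

\smallskip
{\bf (H.2)} The Borel function $\varphi=\sum_{q\ge d}c_qH_q$, with
$c_d\ne0$, has rank $d>1/\al$, and
$|\varphi(x)|\le C(1+|x|)^\be$ for some $0\le\be<2/\al$.

\smallskip
\noi
Then $d\ge2$ and $g\in L^{d/(d-1)}$, so $\rho\in\ell^d$ by the
Hausdorff--Young inequality. The Breuer--Major variance is
\[
 \s^2=\sum_{q\ge d}q!c_q^2\sum_{k\in\Z}\rho(k)^q .
\]
It is positive: the inner sum is the value at $0$ of the continuous
version of the $q$-fold convolution of $g$, and $g$ is bounded below near
$0$.

Two further objects enter the answer. The first is the response of the
mean to a shift,
\[
 m(x)=\E[\varphi(x+\cZ)]=\sum_{q\ge d}c_qx^q .
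\]
The second is the cost of a slowly varying shift. For a real function
$\psi\in\dot H^{(1-\al)/2}(\R)$, with
$\widehat\psi(\ld)=\int e^{-i\ld x}\psi(x)\,dx$, put
\begin{align}\label{energy}
 \cE(\psi)=\frac1{4\pi c_g}\int_\R|\widehat\psi(\ld)|^2|\ld|^{1-\al}\,d\ld
 =c\iint\frac{|\psi(x)-\psi(y)|^2}{|x-y|^{2-\al}}\,dx\,dy .
\end{align}
The second equality and the Sobolev inequality
\begin{align}\label{sob}
 \|\psi\|_{L^{2/\al}(\R)}^2\le C\cE(\psi)
\end{align}
can be found in \cite[Section~1.3]{BCD11}. Define
\begin{align}\label{Lambda}
 \nu=\max\Big\{\frac2d,\al\Big\},
 \qquad
 \Ld(\varphi)=
 \begin{cases}
 \displaystyle\sup_{\cE(\psi)\le1}\ c_d\int_0^1\psi(x)^d\,dx,&d\al<2,\\[3mm]
 \displaystyle\sup_{\cE(\psi)\le1}\ \int_0^\infty m(\psi(x))\,dx,&d\al\ge2.
 \end{cases}
\end{align}
By \eqref{sob}, $0\le\Ld(\varphi)<\infty$. Indicators of bounded
intervals have finite energy. Hence $\Ld(\varphi)>0$ exactly when
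$c_dx^d$, in the first case, or $m(x)$, in the second, takes a positive
value. In particular, $\Ld_*=\max\{\Ld(\varphi),\Ld(-\varphi)\}$ is
always positive. For $\Ld>0$, set
\begin{align}\label{Jn}
 J_n(x;\Ld)=\min_{0\le y\le x}
 \left\{\frac{(x-y)^2}{2\s^2n}+n^\al\Big(\frac{y}{\Ld n}\Big)^{\nu}\right\}.
\end{align}

The following is the main result. It is proved in
Sections~\ref{sec_coupling} and~\ref{sec_slow}.

\begin{theorem}[\textsf{Deviations at all intermediate scales}]\label{main}
Assume {\bf(H.1)}--{\bf(H.2)}, and let $\sqrt n\ll x_n\ll n$. Then
\begin{align}\label{two_sided}
 \log\PP(|S_n|\ge x_n)\sim-J_n(x_n;\Ld_*).
\end{align}
If $\Ld(\varphi)>0$, then also
\begin{align}\label{one_sided}
 \log\PP(S_n\ge x_n)\sim-J_n(x_n;\Ld(\varphi)).
\end{align}
\end{theorem}

\begin{remark}
(i) The two terms in \eqref{Jn} balance at
\[
 \xc=n^{\frac{1+\al-\nu}{2-\nu}}=
 \begin{cases}
 n^{\frac12+\frac{d\al-1}{2(d-1)}},&d\al<2,\\
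 n^{\frac1{2-\al}},&d\al\ge2.
 \end{cases}
\]
For $x_n\ll\xc$, the rate is the Gaussian one, $x_n^2/(2\s^2n)$. For
$x_n\gg\xc$, it is
\[
 n^{\al-2/d}(x_n/\Ld)^{2/d}\quad\text{if }d\al<2,
 \qquad\qquad
 (x_n/\Ld)^\al\quad\text{if }d\al\ge2.
\]
In the first case, the cheapest strategy shifts the whole sample by an
amount of order $(x_n/n)^{1/d}$. In the second, it shifts a window of
length of order $x_n$ by an amount of order one. The half-line appears in
\eqref{Lambda} because this window may be placed at an end of the sample.

\smallskip
(ii) Let $x_n=\theta\xc$. If $d\ge3$, then $\nu<1$, and the minimizer in
\eqref{Jn} is $y=0$ for
\[
 \theta<\theta_{\mathrm c}
 =\frac{2-\nu}{2-2\nu}\big((2-2\nu)\s^2\Ld^{-\nu}\big)^{\frac1{2-\nu}} .
\]
At $\theta_{\mathrm c}$ it jumps to the fraction $(2-2\nu)/(2-\nu)$ of
$x_n$. This is the shape of Nagaev's transition, but here it is caused by
memory and occurs even for bounded $\varphi$. If $d=2$, the minimizer is
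$(\theta-\s^2/\Ld)_+\,\xc$, and the transition is continuous.

\smallskip
(iii) The exponent $2/\al$ in {\bf(H.2)} cannot be increased. Suppose
that $|\varphi(x)|\ge c|x|^\be$ for large $|x|$, with $\be>2/\al$. Since
$\varphi(G_n)=S_n-S_{n-1}$, one of $|S_n|$ and $|S_{n-1}|$ exceeds $x$
with probability at least $\exp(-Cx^{2/\be})$. For $x=n^{1-\eta}$ with
$\eta$ small, $x^{2/\be}$ is of smaller order than \eqref{Jn}.
\end{remark}

The proof has four steps.

\pstep{s1}{Spectral levels}
We realize $G$ as the value at $t=0$ of a Gaussian process $Y^t$ with
independent increments, where $Y^t$ has spectral density $(g-t)_+$.
Lowering $t$ from a large level $T$ to $0$ turns $S_n$ into a martingale
whose initial value depends only on the slow field $Y^T$.

\pstep{s2}{Concentration of the bracket}
Gaussian isoperimetry and a Sobolev inequality show that the bracket of
this martingale is close to $\s^2n$, even on events as rare as the one
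under study. The Breuer--Major condition $d\al>1$ is exactly what makes
the bracket integrable over the levels.

\pstep{s3}{Coupling}
The lowest levels, where the irregularity of $\varphi$ matters, are
handled by a Gaussian H\"older inequality. A time change then gives
$S_n\approx\s\sqrt n\,\cZ+\sum_im(Y_i^T)$, with $\cZ$ independent of
$Y^T$.

\pstep{s4}{The slow field}
The level $T$ is so high that typical values of $Y^T$ are negligible.
The deviations of $\sum_im(Y^T_i)$ therefore come from Cameron--Martin
shifts alone, and this leads to \eqref{Lambda}.

\smallskip
The use of isoperimetry in Steps~\eqref{s2} and~\eqref{s4} follows the
approach of Borell \cite{Bor78} and Ledoux \cite{Led90} to Wiener chaos.
Martingales indexed by a scale are familiar from the Polchinski flow; see
\cite{BBD24}.

\subsection{Maximal inequalities and the BMD principle}

The inequality of \cite[Theorem~1.1]{MZ26} gives
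$\|S_n^*\|_p\le C_p\sqrt n\,\|\varphi(\cZ)\|_p$ for each fixed $p\ge2$.
In the present setting we can identify the true dependence on $p$, and
allow $p$ to grow with $n$.

\begin{corollary}[\textsf{Sharp maximal inequality}]\label{cor_max}
Assume {\bf(H.1)}--{\bf(H.2)}.

\smallskip
{\rm(i)} There are $c,C>0$ such that, for all $n$ and all
$2\le p\le n^\al$,
\[
 c\Big(\sqrt{np}+n^{1-\frac\al\nu}p^{\frac1\nu}\Big)
 \le\|S_n^*\|_p\le
 C\Big(\sqrt{np}+n^{1-\frac\al\nu}p^{\frac1\nu}\Big).
\]

{\rm(ii)} If $d\al<2$, then \eqref{two_sided} holds with $S_n^*$ in place
of $|S_n|$.
\end{corollary}

Let $\widehat S_n\in\mathbf C([0,1])$ be the polygonal path with
$\widehat S_n(k/n)=S_k$. The BMD principle says that
$\widehat S_n/\sqrt n$ converges in law to $\s$ times a Brownian motion.
The next result says exactly when this path also has the large deviations
of Brownian motion.

\begin{corollary}[\textsf{BMD principle for moderate deviations}]\label{cor_bmd}
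Assume {\bf(H.1)}--{\bf(H.2)}, and let $\sqrt n\ll x_n\ll n$. The paths
$\widehat S_n/x_n$ satisfy the large deviation principle in
$\mathbf C([0,1])$ with speed $x_n^2/n$ and Schilder's rate function
$\frac1{2\s^2}\int_0^1\dot z(t)^2\,dt$ if and only if $x_n\ll\xc$.
\end{corollary}

\subsection{Fractional Brownian motion}

The increments of fractional Brownian motion with Hurst index
$H\in(\frac12,1)$ satisfy {\bf(H.1)} with $\al=2-2H$ and
$c_g=\Gamma(2H+1)\sin(\pi H)$. Here are three examples.
\begin{itemize}
\item Power variations, $\varphi(x)=|x|^q-\E|\cZ|^q$, are covered for
$H<\frac34$ and $0<q<\frac1{1-H}$. The Gaussian range ends at
$\xc=n^{2-2H}$.
\item Hermite variations, $\varphi=H_d$, are covered for
$1-\frac1d<H<1-\frac1{2d}$. The Gaussian range of $S_n/\sqrt n$ ends at
$n^{(2d(1-H)-1)/(2d-2)}$.
\item The bounded function $\varphi(x)=\sin x-\frac12e^{3/2}\sin2x$ has
$m(x)=e^{-1/2}(\sin x-\frac12\sin2x)$, and so has rank $3$. Beyond the
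Gaussian range, its tail exponent is $\frac23$ for $\frac23<H<\frac56$ and
$2-2H$ for $H\le\frac23$.
\end{itemize}

\begin{remark}
Assumption {\bf(H.1)} is stronger than the summability condition of
\cite{BM83,MZ26}. Some such assumption is needed, because the answer
depends on $\al$ and $c_g$. We do not treat the case $d\al\le1$. When
$\Ld(\varphi)=0$, we do not identify the one-sided tail $\PP(S_n\ge x_n)$
for $x_n\gg\xc$.
\end{remark}

\noi
$\bullet$ {\bf Organization.}
Section~\ref{sec_aux} sets up the spectral decomposition and the
auxiliary estimates. Section~\ref{sec_coupling} constructs the coupling.
Section~\ref{sec_slow} treats the slow field and completes the proof of
Theorem~\ref{main}. The corollaries are proved in Section~\ref{sec_max}.
Appendix~\ref{app} contains the proof of some elementary heat kernel
bounds.

\section{Auxiliary estimates}\label{sec_aux}

\subsection{Scales}

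In Sections~\ref{sec_aux}--\ref{sec_slow}, the index $n$ may run through
any infinite set of integers, and $v=v_n$ is a speed with
\begin{align}\label{speed}
 1\ll v\ll n^\al .
\end{align}
We put
\[
 r=\frac2\al,\qquad d_*=\min\{d,r\}=\frac2\nu\ge2,\qquad
 \kappa=\frac12\min\{2d-r,2\}>0,
\]
and
\[
 \eps=\Big(\frac v{n^\al}\Big)^{1/2},\quad a=\sqrt{nv},\quad
 b=n\eps^{d_*},\quad A=\log\frac1\eps,\quad T=\eps^{2-r-\kappa}.
\]
The numbers $a$ and $b$ are the sizes of the deviations that the two
terms of \eqref{Jn} produce at cost $v$. We have $\eps\to0$ and
$A,T\to\infty$, and
\begin{align}\label{ids}
 v^{r/2}=n\eps^r\le b,\qquad T\eps^{\min\{2d-2,r\}}=\eps^\kappa .
\end{align}
Every power of $A$ is $o(\eps^{-c})$, while $e^{-cA^2}$ is smaller than
every power of $\eps$. For random variables $\xi_n$, we write
$\xi_n=\oexp(z_n)$ if
\[
 \frac1v\log\PP(|\xi_n|>\eta z_n)\longrightarrow-\infty
 \quad\text{for every }\eta>0 .
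\]

\subsection{Decomposition by spectral levels}

We carry out Step~\eqref{s1}. For $t\ge0$, let $\Pi_t$ be the $n\times n$
matrix with entries
$\int_{-\pi}^\pi e^{i(j-k)\ld}\ind_{\{g(\ld)>t\}}\frac{d\ld}{2\pi}$. As
quadratic forms, $0\le\Pi_t\le I$. Let $Y^T$ be a centered Gaussian vector
with covariance $\int_T^\infty\Pi_t\,dt$. Let $B$ be an independent
Brownian motion in $\R^n$, and put
\[
 Y^t=Y^T+\int_0^{T-t}\Pi_{T-s}^{1/2}\,dB_s,\qquad0\le t\le T .
\]
Then $Y^t$ is a segment of a stationary Gaussian sequence with spectral
density $(g-t)_+$, and we may take $Y^0=(G_1,\dots,G_n)$. For $t\ge0$,
let $\rho_t$ be the covariance function with this spectral density, and
put $s_t^2=\rho_t(0)$.

By {\bf(H.1)}, the set $\{g>t\}$ lies in
$\{|\ld|\le Ct^{-1/(1-\al)}\}$. Hence
$s_t\le C\min\{1,t^{-1/(r-2)}\}$. Since $2d>r$, it follows that
\begin{align}\label{st}
 s_T\le C\eps^{1+\frac\kappa{r-2}},\qquad
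 \int_0^\infty s_t^{2d-2}\,dt<\infty .
\end{align}
The set $\{g>1\}$ has positive measure, so there is a constant $p_0\ge1$
with
\begin{align}\label{p0}
 1-s_t^2=\int_{-\pi}^\pi\min\{g,t\}\,\frac{d\ld}{2\pi}\ge\frac t{p_0},
 \qquad0\le t\le1 .
\end{align}

We use the Gaussian isoperimetric inequality in the following form; see
\cite{Bor75} and \cite[Chapter~4]{Led96}. If $X$ is a centered Gaussian
element of a separable Banach space, $\mathcal K$ is its Cameron--Martin
unit ball, and $\PP(X\in\cA)\ge\frac14$, then
\begin{align}\label{borell}
 \PP(X\notin\cA+z\mathcal K)\le e^{-(z-1)^2/2},\qquad z\ge1 .
\end{align}

\begin{lemma}[\textsf{Typical path plus a shift}]\label{lem_shift}
Fix $K>0$. Let $\cA_n$ be Borel sets of paths such that
$\mathbf Y=(Y^t)_{0\le t\le T}$ belongs to $\cA_n$ with probability at
least $\frac14$. Outside an event of probability at most
$e^{-Kv(1+o(1))}$, we can write $\mathbf Y=\mathbf y+\mathbf h$ with
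$\mathbf y\in\cA_n$ and
\begin{align}\label{h_bd}
 \sup_{0\le t\le T}\sum_{i=1}^n|h_i^t|^p\le C_Kn\eps^p,\qquad0<p\le r .
\end{align}
\end{lemma}

\begin{proof}
The Fourier coefficients of $|\ld|^{\al-1}$ are $O((1+|k|)^{-\al})$. So
{\bf(H.1)} and the discrete Hardy--Littlewood--Sobolev inequality
\cite[Theorem~381]{HLP52} give, for $z\in\R^n$,
\begin{align}\label{hls}
 \Var\langle z,Y^t\rangle\le\Var\langle z,Y^0\rangle
 \le C\sum_{i,j}\frac{|z_i||z_j|}{(1+|i-j|)^\al}
 \le C\|z\|_{\ell^{r/(r-1)}}^2 .
\end{align}
If $\mathbf h$ is in the Cameron--Martin unit ball of $\mathbf Y$, then
$\langle z,h^t\rangle^2\le\Var\langle z,Y^t\rangle$. By duality,
$\|h^t\|_{\ell^r}\le C$. Now apply \eqref{borell} with radius
$\sqrt{2Kv}$. This gives \eqref{h_bd} for $p=r$, by \eqref{ids}, and the
other values of $p$ follow from H\"older's inequality.
\end{proof}

Take $\cA_n=\{\sum_i|y_i^T|^r\le Cns_T^r\}$ in the lemma. By \eqref{st},
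outside an event of probability at most $e^{-Kv(1+o(1))}$,
\begin{align}\label{YT_bd}
 \sum_{i=1}^n|Y_i^T|^p\le C_Kn\eps^p,\qquad0<p\le r .
\end{align}

\subsection{Heat kernel bounds}

Let $\bar\varphi=\varphi\ind_{[-A,A]}$, and define
\[
 u_t(x)=\E\big[\varphi\big(x+\sqrt{1-s_t^2}\,\cZ\big)\big],\qquad
 \bar u_t(x)=\E\big[\bar\varphi\big(x+\sqrt{1-s_t^2}\,\cZ\big)\big].
\]
Thus $u_t(Y_i^t)$ and $\bar u_t(Y_i^t)$ are the conditional expectations
of $\varphi(G_i)$ and $\bar\varphi(G_i)$ given $(Y^s)_{s\ge t}$. We also
put $\Omega(x)=|x|^{d_*}+|x|^r$.

\begin{lemma}\label{lem_heat}
Fix $\dl\in(0,1]$. The bounds in {\rm(i)} and {\rm(ii)} hold for
$t\ge\dl$ and $k=0,1,2$, with constants that may depend on $\dl$.

\smallskip
{\rm(i)} $|u_t^{(k)}(x)|\le C\min\{1,|x|+s_t\}^{d-k}(1+|x|)^\be$, and
\[
 |u_t(x)-m(x)|\le Cs_t^2(|x|+s_t)^{d-2}(1+|x|)^\be .
\]

{\rm(ii)} $|\bar u_t^{(k)}(x)|\le CA^\be$, and
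$|\bar u_t^{(k)}(x)-u_t^{(k)}(x)|\le Ce^{-cA^2}$ for $|x|\le A/2$.

\smallskip
{\rm(iii)} $|m|\le C\Omega$, and for every $\eta>0$,
\[
 |m(x+y)-m(x)|\le\eta\,\Omega(x)+C_\eta\,\Omega(y),\qquad x,y\in\R .
\]
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{The exponential coupling}\label{sec_coupling}

This section contains Steps~\eqref{s2} and~\eqref{s3}. Fix a step
function $w$ on $[0,1]$ with $\int w^2>0$, and put $w_i=w(i/n)$ and
$\s_w^2=\s^2\int_0^1w^2$. Constants may depend on $w$. For
Theorem~\ref{main} we only need $w=1$.

\begin{proposition}[\textsf{Coupling}]\label{prop_coupling}
On an extension of the probability space, there are standard normal
variables $\cZ_n$, independent of $Y^T$, such that
\[
 \sum_{i=1}^nw_i\varphi(G_i)
 =\s_w\sqrt n\,\cZ_n+\sum_{i=1}^nw_im(Y_i^T)+\oexp(a+b).
\]
\end{proposition}

For $\dl\in(0,1]$, define
\[
 R_\dl=\sum_iw_i\big(\bar\varphi(G_i)-\bar u_\dl(Y_i^\dl)\big),\qquad
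 M_\dl=\sum_iw_i\big(\bar u_\dl(Y_i^\dl)-\bar u_T(Y_i^T)\big).
\]
Then
\begin{align}\label{split}
 \sum_iw_i\big(\varphi(G_i)-m(Y_i^T)\big)
 =M_\dl+R_\dl+\sum_iw_i(\varphi-\bar\varphi)(G_i)
 +\sum_iw_i(\bar u_T-m)(Y_i^T).
\end{align}
We estimate the terms on the right in turn.

\subsection{The truncation and the top level}

\begin{lemma}\label{lem_ends}
The last two sums in \eqref{split} are $\oexp(b)$.
\end{lemma}

\begin{proof}
If $|y+h|>A$, then the larger of $|y|$ and $|h|$ exceeds $A/2$. Hence
\[
 |(\varphi-\bar\varphi)(y+h)|
 \le C|y|^\be\ind_{\{|y|>A/2\}}+CA^{\be-r}|h|^r .
\]
Apply Lemma~\ref{lem_shift} to the set on which
$\sum_i|y_i^0|^\be\ind_{\{|y^0_i|>A/2\}}$ is at most twice its mean.
Outside the exceptional event, the first sum is bounded by
$Cne^{-cA^2}+C_KA^{\be-r}n\eps^r$. This is $o(b)$ because $\be<r$, and $K$
is arbitrary.

For the second sum, use Lemma~\ref{lem_heat} with $\dl=1$, separately for
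$|x|\le A/2$ and $|x|>A/2$. This gives
\[
 |\bar u_T(x)-m(x)|\le Ce^{-cA^2}
 +CA^{\be+d}s_T^2(|x|+s_T)^{d_*-2}+CA^{\be-r}|x|^r .
\]
On the event \eqref{YT_bd}, the sum is therefore at most
\[
 C_Kn\big(e^{-cA^2}+A^{\be+d}s_T^2\eps^{d_*-2}+A^{\be-r}\eps^r\big),
\]
which is $o(b)$ by \eqref{st}.
\end{proof}

\subsection{Concentration of the bracket}

As $t$ decreases from $T$ to $\dl$, the process
$\sum_iw_i(\bar u_t(Y_i^t)-\bar u_T(Y_i^T))$ is a continuous martingale.
It starts at $0$ and ends at $M_\dl$. By It\^o's formula, its total
bracket is $\bar Q(\mathbf Y)$, where
\[
 \bar Q(\mathbf y)=\int_\dl^T
 \Big|\Pi_t^{1/2}\big(w_i\bar u_t'(y_i^t)\big)_{i\le n}\Big|^2\,dt .
\]

\begin{lemma}[\textsf{Bracket estimate}]\label{lem_bracket}
For each $\dl\in(0,1]$, there is a number $\s_{w,\dl}^2$ such that
$\bar Q(\mathbf Y)=\s_{w,\dl}^2\,n+\oexp(n)$. Moreover,
$\s_{w,\dl}^2\to\s_w^2$ as $\dl\to0$.
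\end{lemma}

\begin{proof}
Fix $\dl$, and define $Q$ like $\bar Q$, with $u_t$ in place of
$\bar u_t$. The proof has three steps.

\smallskip
\noi
{\bf Step 1: Stability under shifts.}
Put $\Theta_t(y)=(|y|+s_t)^{d-1}(1+|y|)^\be$, and fix $\eta>0$. We claim
that for large $n$, all $t\ge\dl$, and all $y,h\in\R$,
\begin{align}\label{stab}
 |\bar u_t'(y+h)-u_t'(y)|
 \le\eta\,\Theta_t(y)+C_\eta A^\be\min\{|h|,1\}^{d-1}+Ce^{-cA^2}.
\end{align}
We use Lemma~\ref{lem_heat}. If $|y|\ge A/2-1$, the left side is at most
$C(1+|y|)^\be$, which is at most $\eta\Theta_t(y)$ for large $n$. If
$|y|<A/2-1$ and $|h|>1$, it is at most $CA^\be$. In the remaining case,
replacing $\bar u_t'$ by $u_t'$ costs $Ce^{-cA^2}$, and Young's inequality
gives
\begin{align*}
 |u_t'(y+h)-u_t'(y)|
 &\le C|h|(|y|+s_t+|h|)^{d-2}(1+|y|)^\be\\
 &\le\eta\,\Theta_t(y)+C_\eta|h|^{d-1}(1+|y|)^\be .
\end{align*}
This proves \eqref{stab}.

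Now let $\mathbf h$ satisfy \eqref{h_bd}. By \eqref{ids},
\[
 \int_\dl^T\sum_i\min\{|h_i^t|,1\}^{2d-2}\,dt
 \le C_KTn\eps^{\min\{2d-2,r\}}=C_Kn\eps^\kappa .
\]
Put $\Xi(\mathbf y)=\int_\dl^T\sum_i\Theta_t(y_i^t)^2\,dt$. Since
$\Pi_t\le I$, the triangle inequality and \eqref{stab} yield
\begin{align}\label{Qstab}
 \big|\bar Q(\mathbf y+\mathbf h)^{1/2}-Q(\mathbf y)^{1/2}\big|
 \le\eta\,\|w\|_\infty\,\Xi(\mathbf y)^{1/2}+o(\sqrt n),
\end{align}
uniformly in $\mathbf y$ and $\mathbf h$.

\smallskip
\noi
{\bf Step 2: Concentration.}
We have $\|\Theta_t(Y_i^t)^2\|_2\le Cs_t^{2d-2}$ and $Q\le C\Xi$. By
\eqref{st}, both $\Xi(\mathbf Y)/n$ and $Q(\mathbf Y)/n$ are bounded in
$L^2$. Let $\mu_n$ be a median of $(Q(\mathbf Y)/n)^{1/2}$. For a large
constant $C_1$, each of the sets
\[
 \{Q\le\mu_n^2n,\ \Xi\le C_1n\},\qquad\{Q\ge\mu_n^2n,\ \Xi\le C_1n\}
\]
has probability at least $\frac14$. Apply Lemma~\ref{lem_shift} and
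\eqref{Qstab} to each of them. Since $K$ and $\eta$ are arbitrary,
\[
 (\bar Q(\mathbf Y)/n)^{1/2}=\mu_n+\oexp(1).
\]
By \eqref{Qstab} with $\mathbf h=0$, it follows that
$(Q(\mathbf Y)/n)^{1/2}-\mu_n\to0$ in probability. The sequence $(\mu_n)$
is bounded and $Q(\mathbf Y)/n$ is uniformly integrable. Hence
$\mu_n^2-\E[Q(\mathbf Y)]/n\to0$.

\smallskip
\noi
{\bf Step 3: The mean.}
We have $u_t(x)=\sum_qc_qs_t^qH_q(x/s_t)$. The It\^o isometry and the
orthogonality of Hermite polynomials give
\[
 \E[Q(\mathbf Y)]=\sum_{q\ge d}q!c_q^2\sum_{i,j=1}^nw_iw_j
 \big(\rho_\dl(i-j)^q-\rho_T(i-j)^q\big).
\]
Here $|\rho_t|\le1$. By the Hausdorff--Young inequality, $\rho_t$ is
bounded in $\ell^d$, tends to $0$ in $\ell^d$ as $t\to\infty$, and tends
to $\rho$ in $\ell^d$ as $t\to0$. By dominated convergence,
\[
 \frac{\E[Q(\mathbf Y)]}n\longrightarrow
 \s_{w,\dl}^2:=\int_0^1w^2\cdot
 \sum_{q\ge d}q!c_q^2\sum_{k\in\Z}\rho_\dl(k)^q,
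\]
and $\s_{w,\dl}^2\to\s_w^2$ as $\dl\to0$.
\end{proof}

\subsection{The lowest levels}

We need the following form of the Brascamp--Lieb inequality
\cite[Theorem~1]{CDP15}. If a centered Gaussian vector $X$ has covariance
$\Sigma\le p\,\mathrm{diag}(\Sigma)$, then for all nonnegative Borel
functions $F_i$,
\begin{align}\label{BL}
 \E\prod_iF_i(X_i)\le\prod_i\big(\E[F_i(X_i)^p]\big)^{1/p}.
\end{align}

\begin{lemma}\label{lem_rough}
For every $\eta>0$,
\[
 \lim_{\dl\to0}\limsup_{n\to\infty}\frac1v\log\PP(|R_\dl|>\eta a)=-\infty .
\]
\end{lemma}

\begin{proof}
The vector $Y^0-Y^\dl$ is independent of $Y^\dl$. Its covariance is at
most $\dl I$ and its coordinates have variance $1-s_\dl^2$. By
\eqref{p0}, it satisfies \eqref{BL} with $p=p_0$. Put
$V(x)=\Var\bar\varphi(x+\sqrt{1-s_\dl^2}\,\cZ)$.

Let $\theta=\pm L\sqrt{v/n}$ with $L$ fixed, so that
$|\theta|A^\be\le L\eps A^\be\to0$. A centered variable $\xi$ with
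$|\xi|\le1$ satisfies $\log\E e^\xi\le\E\xi^2$. Hence, for large $n$,
\begin{align}\label{lap}
 \log\E\big[e^{\theta R_\dl}\,\big|\,Y^\dl\big]
 \le C_2\theta^2\sum_iV(Y_i^\dl),
\end{align}
where $C_2=p_0\|w\|_\infty^2$ does not depend on $\dl$.

Since $\bar\varphi\to\varphi$ in Gaussian mean square,
\[
 \E[V(Y_1^\dl)]\longrightarrow
 \tau_\dl:=\sum_{q\ge d}q!c_q^2(1-s_\dl^{2q})>0,
\]
and $\tau_\dl\to0$ as $\dl\to0$. Differentiating the Gaussian kernel gives
$|V'|\le C_\dl A^{2\be}$. A shift satisfying \eqref{h_bd} therefore
changes $\sum_iV(y_i^\dl)$ by $O(A^{2\be}n\eps)=o(n)$. Apply
Lemma~\ref{lem_shift} to the set on which this sum is at most twice its
mean. We obtain
\[
 \frac1v\log\PP\Big(\sum_iV(Y_i^\dl)>3\tau_\dl n\Big)\longrightarrow-\infty .
\]
On the complementary event, \eqref{lap} bounds the conditional
probability of $\{|R_\dl|>\eta a\}$ by
$2\exp(-L\eta v+3C_2L^2\tau_\dl v)$. With $L=\eta/(6C_2\tau_\dl)$, the
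upper limit in the statement is at most $-\eta^2/(12C_2\tau_\dl)$.
\end{proof}

\subsection{Proof of the coupling}

\begin{proof}[Proof of Proposition~\ref{prop_coupling}]
By Lemmas~\ref{lem_bracket} and~\ref{lem_rough}, for each $j\ge1$ there is
$\dl_j$ such that, with $\dl=\dl_j$ and $n$ large,
\[
 \PP\big(|R_\dl|>a/j\big)
 +\PP\big(|\bar Q(\mathbf Y)-\s_w^2n|>n/j\big)\le e^{-jv}.
\]
Let $j=j(n)$ tend to infinity slowly enough. For $\dl=\dl_{j(n)}$ we then
have $R_\dl=\oexp(a)$ and $\bar Q(\mathbf Y)=\s_w^2n+\oexp(n)$.

The initial $\s$-field of our martingale contains $Y^T$. By the
Dambis--Dubins--Schwarz theorem \cite[Theorems~V.1.6--V.1.7]{RY99}, on an
extension of the space we have $M_\dl=\cW(\bar Q(\mathbf Y))$, where $\cW$
is a Brownian motion independent of $Y^T$. For $\eta>0$ and
$0<\eta'<\s_w^2$,
\[
 \PP\Big(\sup_{|s-\s_w^2n|\le\eta'n}|\cW(s)-\cW(\s_w^2n)|>\eta a\Big)
 \le4e^{-\eta^2v/(2\eta')} .
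\]
As $\eta'$ is arbitrary, $M_\dl=\cW(\s_w^2n)+\oexp(a)$. Put
$\cZ_n=\cW(\s_w^2n)/(\s_w\sqrt n)$, and conclude by \eqref{split} and
Lemma~\ref{lem_ends}.
\end{proof}

\section{The slow field and the tail asymptotics}\label{sec_slow}

We now carry out Step~\eqref{s4}. Put $D_n=\sum_{i=1}^nm(Y_i^T)$ and
$\Ld=\Ld(\varphi)$.

\begin{proposition}[\textsf{Deviations of the slow part}]\label{prop_slow}
For every $z>0$,
\begin{align}\label{slow_up}
 \limsup_{n\to\infty}\frac1v\log\PP(D_n\ge zb)\le-(z/\Ld)^\nu,
\end{align}
where the right side is $-\infty$ if $\Ld=0$. If $\Ld>0$ and
$\liminf b/a>0$, then the limit exists and equality holds.
\end{proposition}

\subsection{The variational problem}

For $\psi$ of finite energy, define
\begin{align}\label{rescale}
 \psi_n(x)=\eps\,\psi(x/n)\quad\text{if }d<r,
 \qquad
 \psi_n(x)=\psi(x/b)\quad\text{if }d\ge r .
\end{align}
A dilation by a factor $\ell$ multiplies $\cE$ by $\ell^\al$, and
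$b^\al=v$ when $d\ge r$. So $\cE(\psi_n)=v\,\cE(\psi)$ in both cases.

Let $F(\psi)$ be the integral that is maximized in \eqref{Lambda}. It is
continuous on $L^r(\R)$, because $d<r$ in the first case and
$|m(x)|\le C|x|^r$ in the second. Multiplying $\psi$ by a constant in the
first case, and dilating it in the second, we see that
\begin{align}\label{homog}
 \sup_{\cE(\psi)\le\theta}F(\psi)=\Ld\,\theta^{1/\nu},\qquad\theta\ge0 .
\end{align}

\begin{lemma}\label{lem_var}
For each $\psi$ of finite energy,
$b^{-1}\int_0^nm(\psi_n)\to F(\psi)$. For each $\theta>0$,
\[
 \limsup_{n\to\infty}\ \sup_{\cE(\psi)\le\theta}\ \frac1b\int_0^nm(\psi_n)
 \le\Ld\,\theta^{1/\nu}.
\]
\end{lemma}

\begin{proof}
$\bullet$ {\bf Case 1: $d<r$.}
For each $\eta>0$ we have $|m(x)-c_dx^d|\le\eta|x|^d+C_\eta|x|^r$. By
\eqref{sob},
\[
 \frac1b\int_0^nm(\psi_n)=\eps^{-d}\int_0^1m(\eps\psi)\longrightarrow F(\psi),
\]
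uniformly on $\{\cE\le\theta\}$. Both assertions follow.

\smallskip
$\bullet$ {\bf Case 2: $d\ge r$.}
Now $\nu=\al$, and $b^{-1}\int_0^nm(\psi_n)=\int_0^Lm(\psi)$ with
$L=n/b\to\infty$. The first assertion is clear. For the second, we split
$\psi$ into three pieces and compare each with the half-line problem.

Let $\cE(\psi)\le\theta$ and fix a large integer $N$. Below, $o_N(1)$
denotes a quantity that tends to $0$ as $N\to\infty$, uniformly in $\psi$
and $L$. By \eqref{sob},
\[
 \sum_{j\in\Z}2^{-jr}\big|\{|\psi|>2^{-j}\}\big|\le C\int|\psi|^r\le C .
\]
So there is $\eta=2^{-j}$, with $N\le j<2N$, such that
$\eta^r|\{|\psi|>\eta\}|\le C/N$. Put
$\chi=\max\{-\eta,\min\{\psi,\eta\}\}$ and $\xi=\psi-\chi$. The increments
of $\chi$ and $\xi$ have the same sign, so \eqref{energy} gives
$\cE(\chi)+\cE(\xi)\le\theta$. The function $m(\psi)-m(\xi)-m(\chi)$
vanishes where $|\psi|\le\eta$. Elsewhere $|\chi|=\eta$, and
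Lemma~\ref{lem_heat}(iii) gives
\begin{align}\label{v1}
 \int_\R|m(\psi)-m(\xi)-m(\chi)|=o_N(1).
\end{align}

We next show that
\begin{align}\label{v2}
 \int_0^Lm(\chi)\le\Ld\,\cE(\chi)^{1/\al}+o_N(1).
\end{align}
If $d>r$, this follows from $|m(\chi)|\le C\eta^{d-r}|\chi|^r$. If $d=r$,
then $m(\chi)\le c_d\chi^d+C\eta|\chi|^r$, which settles the case where $d$
is even and $c_d<0$. Otherwise choose $\tilde\chi=\pm|\chi|$ so that
$c_d\tilde\chi^d=|c_d||\chi|^d$. The functions
$x\mapsto t\tilde\chi(t^rx-x_0)$, $t>0$, have energy at most $\cE(\chi)$.
Apply \eqref{homog} to them, and let $t\to0$ and then $x_0\to\infty$. This
gives $|c_d|\int_\R|\chi|^d\le\Ld\,\cE(\chi)^{1/\al}$, and \eqref{v2}
follows.

Finally, for $z\in(0,L)$, put $\xi_-=\xi\ind_{(-\infty,z)}$ and
$\xi_+=\xi\ind_{(z,\infty)}$. By \eqref{energy},
\[
 \cE(\xi_-)+\cE(\xi_+)\le\cE(\xi)+C\int_\R\frac{\xi(x)^2}{|x-z|^{1-\al}}\,dx .
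\]
We have $\int\xi^2\le\eta^{2-r}\int|\psi|^r\le C_N$. Averaging over $z$,
we find a value for which the last term is at most $C_NL^{\al-1}$. Since
$m(0)=0$, and $\cE$ is invariant under translations and reflections,
\begin{align}\label{v3}
 \int_0^Lm(\xi)=\int_0^\infty m(\xi_-)+\int_{-\infty}^Lm(\xi_+)
 \le\Ld\big(\cE(\xi_-)^{1/\al}+\cE(\xi_+)^{1/\al}\big).
\end{align}
As $1/\al>1$, the estimates \eqref{v1}--\eqref{v3} give
\[
 \int_0^Lm(\psi)\le\Ld\big(\theta+C_NL^{\al-1}\big)^{1/\al}+o_N(1).
\]
Let $L\to\infty$ and then $N\to\infty$.
\end{proof}

\subsection{Deviations of the slow part}

\begin{proof}[Proof of Proposition~\ref{prop_slow}]
Let
\[
 \cA=\Big\{y\in\R^n:\sum_i\Omega(y_i)\le2n\,\E[\Omega(Y_1^T)]\Big\}.
\]
This set is symmetric, and $\PP(Y^T\in\cA)\ge\frac12$. By \eqref{st},
$\sum_i\Omega(y_i)\le Cns_T^{d_*}=o(b)$ on $\cA$.

\smallskip
$\bullet$ {\bf From sums to integrals.}
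Fix $K>0$ and a sequence $\ld_n\to0$. We claim that
\begin{align}\label{riemann}
 \sum_{i=1}^nm\big(y_i+\phi(i)\big)=\int_0^nm(\phi)+o(b),
\end{align}
uniformly over $y\in\cA$ and over $\phi$ with $\cE(\phi)\le Kv$ and
$\widehat\phi$ supported in $[-\ld_n,\ld_n]$.

By \eqref{sob}, \eqref{ids}, and H\"older's inequality,
$\int_0^n\Omega(\phi)\le C_Kb$. For $s\in[0,1]$, Parseval's identity gives
\[
 \sum_{i\in\Z}|\phi(i)-\phi(i-s)|^2
 \le\int\ld^2|\widehat\phi(\ld)|^2\,d\ld=o(v).
\]
Since $2\le d_*\le r$, it follows that
$\sum_i\Omega(\phi(i)-\phi(i-s))=o(v^{r/2})=o(b)$. Now apply
Lemma~\ref{lem_heat}(iii) at the point $\phi(i-s)$, with increment
$y_i+\phi(i)-\phi(i-s)$. Sum over $i$ and integrate over $s$. The
difference between the sum and the integral in \eqref{riemann} is then at
most $C_K\eta b+C_\eta\,o(b)$ for every $\eta>0$. This proves the claim.

\smallskip
$\bullet$ {\bf Upper bound.}
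The Cameron--Martin ball of $Y^T$ of radius $\sqrt{2\theta v}$ consists of
the vectors $(\phi(i))_{i\le n}$, where $\phi$ is real, $\widehat\phi$
vanishes outside $\{\ld\in[-\pi,\pi]:g(\ld)>T\}$, and
\begin{align}\label{CM}
 \frac1{4\pi}\int_{\{g>T\}}\frac{|\widehat\phi(\ld)|^2}{g(\ld)-T}\,d\ld
 \le\theta v .
\end{align}
The sets $\{g>T\}$ shrink to the origin. By {\bf(H.1)}, such a function
therefore satisfies $\cE(\phi)\le(1+o(1))\theta v$.

Choose $\theta>0$ with $\Ld\theta^{1/\nu}<z$. By \eqref{borell}, outside
an event of probability at most $e^{-\theta v(1+o(1))}$, we have
$Y_i^T=y_i+\phi(i)$ with $y\in\cA$ and $\phi$ as above. Then
\eqref{riemann} and Lemma~\ref{lem_var} give
$D_n\le(\Ld\theta^{1/\nu}+o(1))b<zb$. This proves \eqref{slow_up}.

\smallskip
$\bullet$ {\bf Lower bound.}
Let $\theta>(z/\Ld)^\nu$. By \eqref{homog} and the continuity of $F$,
there is $\psi$ with $\cE(\psi)<\theta$, $F(\psi)>z$, and $\widehat\psi$
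compactly supported. Then $\widehat\psi_n$ is supported in
$\{|\ld|\le C/\ell\}$, where $\ell=n$ if $d<r$ and $\ell=b$ if $d\ge r$.

The assumption $b\ge ca$ means that $n^{1-\al}\ge c^2\eps^{2-2d_*}$. If
$d<r$, this reads $\ell^{1-\al}\ge c^2\eps^{2-2d}$. If $d\ge r$, it gives
$\ell^{1-\al}=n^{1-\al}\eps^{r-2}\ge c^2\eps^{-r}$. In both cases
\eqref{ids} shows that $T\le C\eps^\kappa\ell^{1-\al}$. Hence
$g-T\sim c_g|\ld|^{\al-1}$ uniformly on the support of $\widehat\psi_n$,
and $\phi=\psi_n$ satisfies \eqref{CM} for large $n$.

Put $h=(\psi_n(i))_{i\le n}$. Since $\cA$ is symmetric, the
Cameron--Martin formula and Jensen's inequality give
$\PP(Y^T-h\in\cA)\ge\frac12e^{-\theta v}$. On this event, \eqref{riemann}
and Lemma~\ref{lem_var} give $D_n=(F(\psi)+o(1))b\ge zb$. Let $\theta$
decrease to $(z/\Ld)^\nu$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
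Write $x=x_n$, and let $\bar\Ld$ be positive with
$\bar\Ld\ge\Ld(\varphi)$. We show that
\[
 \log\PP(S_n\ge x)\le-(1+o(1))J_n(x;\bar\Ld),
\]
with equality if $\bar\Ld=\Ld(\varphi)$. This gives \eqref{one_sided}.
Applied to $\pm\varphi$ with $\bar\Ld=\Ld_*$, it also gives
\eqref{two_sided}.

Take $v=\min\{x^2/n,\,n^\al(x/n)^\nu\}$. Since $\al>\nu/2$, condition
\eqref{speed} holds, and $\max\{a,b\}=x$. Passing to a subsequence, we may
assume that $a/x\to a_0$ and $b/x\to b_0$, where $\max\{a_0,b_0\}=1$. For
$z>0$, put
\[
 I_1(z)=\frac{z^2}{2\s^2a_0^2},\qquad
 I_2(z)=\Big(\frac z{\bar\Ld b_0}\Big)^\nu,
\]
with the value $+\infty$ if the denominator vanishes. Put
$I_1(z)=I_2(z)=0$ for $z\le0$. By \eqref{Jn},
\[
 \frac{J_n(x;\bar\Ld)}v\longrightarrow
 I:=\min_{0\le y\le1}\{I_1(1-y)+I_2(y)\}\in(0,\infty).
\]
By Proposition~\ref{prop_coupling},
\[
 \frac{S_n}x=\xi_1+\xi_2+\oexp(1),\qquad
 \xi_1=\frac{\s\sqrt n\,\cZ_n}x,\quad\xi_2=\frac{D_n}x,
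\]
and $\xi_1,\xi_2$ are independent. The Gaussian tail bound and
\eqref{slow_up} give
$\limsup v^{-1}\log\PP(\xi_j\ge z)\le-I_j(z)$ for $j=1,2$.

For the upper bound, let $\eta=1/N$ with $N$ an integer, and suppose that
$\xi_1+\xi_2\ge1-\eta$. Let $y$ be the largest point of
$\{0,\eta,\dots,1\}$ not exceeding $\xi_2$, or $y=0$ if there is none.
Then $\xi_2\ge y$ unless $y=0$, and $\xi_1\ge1-y-2\eta$ unless $y=1$. By
independence,
\[
 \limsup_{n\to\infty}\frac1v\log\PP(S_n\ge x)
 \le-\min_{0\le y\le1}\{I_1(1-y-2\eta)+I_2(y)\}.
\]
The right side tends to $-I$ as $\eta\to0$.

For the lower bound, let $\bar\Ld=\Ld(\varphi)$. If $a_0,b_0>0$, let $y$
attain $I$ and use the event $\{\xi_1\ge1-y+\eta,\ \xi_2\ge y+\eta\}$. By
Proposition~\ref{prop_slow}, its probability is
$\exp(-v(I_1(1-y+\eta)+I_2(y+\eta)+o(1)))$. If $b_0=0$, then $\xi_2\to0$
in probability, by \eqref{YT_bd} and Lemma~\ref{lem_heat}(iii), and we use
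$\{\xi_1\ge1+2\eta,\ \xi_2\ge-\eta\}$. If $a_0=0$, we use
$\{\xi_1\ge0,\ \xi_2\ge1+\eta\}$. In each case, letting $\eta\to0$ gives
$\liminf v^{-1}\log\PP(S_n\ge x)\ge-I$.
\end{proof}

\section{Maximal inequalities and moderate deviations of the path}
\label{sec_max}

\subsection{A uniform tail bound for the maximum}

Define
\[
 \Gamma_n(v)=\sqrt{nv}+n^{1-\frac\al\nu}v^{\frac1\nu}+v^{\frac1\al}.
\]
The first two terms are $a$ and $b$. Since $\frac12<\frac\al\nu\le1$, this
expression is nondecreasing in $n$. Also,
$\Gamma_n(\theta v)\le\theta^{1/\al}\Gamma_n(v)$ for $\theta\ge1$.

\begin{proposition}\label{prop_max}
There is $C$ such that $\PP(S_n^*\ge C\Gamma_n(v))\le Ce^{-v}$ for all
$n\ge1$ and $v\ge1$.
\end{proposition}

\begin{proof}
We first prove the bound for $|S_n|$. If it fails, there are pairs
$(n,v)=(n_j,v_j)$ with $\PP(|S_n|\ge j\Gamma_n(v))>je^{-v}$. In
particular, $v\to\infty$. If $v/n^\al\to0$ along a subsequence, this
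contradicts Proposition~\ref{prop_coupling} and \eqref{slow_up}, applied
to $\pm\varphi$. Otherwise $v\ge cn^\al$. By \eqref{borell} and
\eqref{hls}, outside an event of probability at most $e^{-v}$,
\[
 |S_n|\le C\Big(n+\sum_{i\le n}|G_i|^r\Big)\le C(n+v^{r/2})\le Cv^{1/\al}.
\]
This is again a contradiction.

Now consider $S_n^*$. If $v\ge\log n$, apply the bound just proved to each
$S_k$, $k\le n$, at level $2v$, and sum the probabilities. If
$v<\log n$, let $2^L\in[n,2n)$. Every initial segment of
$\{1,\dots,2^L\}$ is a union of dyadic blocks of distinct lengths, as in
\cite[Lemma~3.2]{MZ26}. Apply the bound at level $v+2j$ to each of the
$2^j$ blocks of length $2^{L-j}$. Outside an event of probability at most
$Ce^{-v}$,
\[
 S_n^*\le C\sum_{j=0}^L\Gamma_{2^{L-j}}(v+2j)
 \le C\sqrt{nv}+Cn^{1-\frac\al\nu}(\log2n)^C\le C\sqrt{nv}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_max}]
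(i) Integrating Proposition~\ref{prop_max} gives
$\|S_n^*\|_p\le C\Gamma_n(p)$. For $p\le n^\al$, the third term of
$\Gamma_n(p)$ is at most the second. This is the upper bound.

Suppose that $\|S_n^*\|_p/\Gamma_n(p)\to0$ along a sequence with
$2\le p\le n^\al$. Then $n\to\infty$, because
$\|S_n^*\|_p\ge\|\varphi(\cZ)\|_2$. Also $p\to\infty$, because
$\Var S_n\sim\s^2n$. Dividing $p$ by a sequence that tends to infinity
slowly enough, we may assume that $1\ll p\ll n^\al$. Then $x=\Gamma_n(p)$
satisfies $\sqrt n\ll x\ll n$, and taking $y=0$ or $y=x$ in \eqref{Jn}
shows that $J_n(x;\Ld_*)\le Cp$. By Theorem~\ref{main},
\[
 \|S_n^*\|_p\ge x\,\PP(|S_n|\ge x)^{1/p}\ge cx,
\]
a contradiction.

\smallskip
(ii) Only the upper bound needs a proof. Put $x=x_n$ and
$v=J_n(x;\Ld_*)$, and fix $\eta\in(0,1)$. For $k\le n$, the definition
\eqref{Jn} gives $J_k((1-\eta)x;\Ld_*)\ge(1-\eta)^2v$. So for each fixed
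$N$, Theorem~\ref{main} yields
\[
 \PP\Big(\max_{j\le N}|S_{\lfloor jn/N\rfloor}|\ge(1-\eta)x\Big)
 \le e^{-(1-\eta)^2v(1+o(1))}.
\]
We have $a+b\le Cx$. Since $d\al<2$, we also have $v^{1/\al}=o(b)$ and
\[
 \Gamma_{\lceil n/N\rceil}(2v)
 \le C\big(N^{-1/2}+N^{\frac{d\al}2-1}\big)x+o(x).
\]
Take $N$ large. By Proposition~\ref{prop_max} and stationarity, the
oscillation of $S_k$ between consecutive grid points is less than
$\eta x$ outside an event of probability at most $CNe^{-2v}$. Let
$\eta\to0$.
\end{proof}

\subsection{The BMD principle for moderate deviations}

\begin{proof}[Proof of Corollary~\ref{cor_bmd}]
Suppose that $x_n\ge c\,\xc$ along a subsequence. Along it,
$J_n(zx_n;\Ld_*)\le Cz^\nu x_n^2/n$ for all $z>0$. For large $z$,
Theorem~\ref{main} then contradicts the Gaussian upper bound for
$\PP(|S_n|\ge zx_n)$.

Conversely, let $x_n\ll\xc$ and $v=x_n^2/n$. Then \eqref{speed} holds,
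$a=x_n$, and $b=o(a)$. For fixed $K$ and $N$,
\[
 \Gamma_{\lceil n/N\rceil+1}(Kv)=\big(\sqrt{K/N}+o(1)\big)x_n .
\]
Proposition~\ref{prop_max} therefore controls the modulus of continuity
of $\widehat S_n/x_n$, and shows that these paths are exponentially tight
in $\mathbf C([0,1])$.

It remains to identify the finite-dimensional rates. Fix $N$, and let
$X_n\in\R^N$ have coordinates
$\sqrt N(S_{\lfloor jn/N\rfloor}-S_{\lfloor(j-1)n/N\rfloor})/(\s x_n)$. By
\eqref{YT_bd} and Lemma~\ref{lem_heat}(iii),
$\sum_i|m(Y_i^T)|=\oexp(a)$. So Proposition~\ref{prop_coupling} gives, for
each nonzero $z\in\R^N$,
\[
 \langle z,X_n\rangle=|z|\,\cZ_n/\sqrt v+\oexp(1),
\]
where the standard normal variable $\cZ_n$ depends on $z$.

By exponential tightness, every subsequence of $(X_n)$ has a further
subsequence satisfying a large deviation principle with some good rate
function $I$ \cite[Lemmas~4.1.23 and~1.2.18]{DZ98}. The contraction
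principle gives
\[
 \min\{I(z'):\langle z,z'\rangle=|z|^2\}=|z|^2/2,\qquad z\ne0 .
\]
In particular, $I(z)\ge|z|^2/2$ for all $z$. A minimizer $z'$ therefore
satisfies $|z'|\le|z|$, which forces $z'=z$. Thus $I(z)=|z|^2/2$ for
$z\ne0$, and also for $z=0$ by lower semicontinuity. These are the
finite-dimensional rates of Brownian motion. Together with exponential
tightness they give the assertion, by the projective limit argument of
\cite[Section~5.1]{DZ98}.
\end{proof}

\appendix
\section{Proof of the heat kernel bounds}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem_heat}]
For $0\le\tau<1$, put $U(\tau,x)=\E[\varphi(x+\sqrt{1-\tau}\,\cZ)]$. This
function is smooth, and
\begin{align}\label{deriv}
 \partial_x^kU(\tau,x)
 =(1-\tau)^{-k/2}\,\E\big[\varphi(x+\sqrt{1-\tau}\,\cZ)H_k(\cZ)\big].
\end{align}
We have $u_t=U(s_t^2,\cdot)$ and $m=U(0,\cdot)$. For $t\ge\dl$,
\eqref{p0} gives $s_t^2\le1-\dl/p_0$. In this range of $\tau$,
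\eqref{deriv} yields $|\partial_x^kU|\le C(1+|x|)^\be$.

Since $\partial_\tau U=-\frac12\partial_x^2U$, we have
\[
 \partial_\tau^j\partial_x^lU(0,0)=(-\tfrac12)^jm^{(2j+l)}(0)=0
 \quad\text{if }2j+l<d .
\]
So the smooth function $(s,x)\mapsto U(s^2,x)$ vanishes to order $d$ at
the origin. By Taylor's formula,
$|\partial_x^kU(s^2,x)|\le C(|x|+s)^{d-k}$ for $|x|\le1$ and
$s^2\le1-\dl/p_0$. This proves the first bound in (i). The second follows
by integrating $\partial_\tau U=-\frac12\partial_x^2U$ over
$0\le\tau\le s_t^2$.

For (ii), apply \eqref{deriv} to $\bar\varphi$ and to
$\varphi-\bar\varphi$. The first function is bounded by $CA^\be$. For the
second, if $|x|\le A/2$, the integrand vanishes unless $|\cZ|>A/2$.

For (iii), note that $|m(x)|\le C|x|^d$ for $|x|\le1$ and
$|m(x)|\le C|x|^\be$ for $|x|\ge1$. Hence $|m|\le C\Omega$. Given $\eta$,
choose $x_0$ so large that
\[
 |m(x+y)|+|m(x)|\le\eta|x|^r
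 \quad\text{whenever }|x|\ge x_0\text{ and }|y|\le|x|/2 .
\]
This is possible because $\be<r$. On bounded sets,
$|m'(x)|\le C|x|^{d-1}$. So there is $\eta'\in(0,\frac12)$ such that
$|m(x+y)-m(x)|\le\eta|x|^{d_*}$ whenever $|x|\le x_0$ and
$|y|\le\eta'|x|$. In the remaining case $|y|>\eta'|x|$, both $|m(x+y)|$
and $|m(x)|$ are at most $C_\eta\Omega(y)$.
\end{proof}

\end{document}
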